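\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\mathrm{Dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\arrows}{\mapsto_c}

\title{Edit distance without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh and Martin showed that, among graphs of a given density, the
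random graph is asymptotically furthest from any hereditary property,
and they expressed its distance as an infimum over colored regularity
graphs. Their proof rests on a strong form of Szemer\'edi's Regularity
Lemma.

We give a short, elementary proof of their theorem in full. It uses no
regularity lemma, strong or weak, and no graph limits, removal lemma or
container theorem. The main step is an induction in which one pair of
parts of a multipartite coloring is relaxed as far as possible. The
relaxed colorings are few enough for a union bound.
\end{abstract}

\section{Introduction}
All graphs are finite and simple. We write $G(uv)=1$ if $uv$ is an edge
of $G$ and $G(uv)=0$ if it is not. A \textbf{coclique} is an independent
set, and $[k]=\{1,\ldots,k\}$. The random graph $G(n,p)$ has independent
edges of probability $p$, while $G(n,\ell)$ is uniform among the graphs
on $[n]$ with $\ell$ edges.

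\subsection{Background}
A class of graphs $\HH$ is a \textbf{hereditary property} if it is
closed under isomorphism and under taking induced subgraphs. Its minimal
nonmembers form the family $\F(\HH)$. We always assume that $\HH$ has
members of every order, since otherwise the following distances are
undefined for large $n$.

\begin{definition}
The \textbf{edit distance} $\dist(G,\HH)$ is the least number of edge
additions and deletions that turn $G$ into a member of $\HH$. Its
maximum over all $n$-vertex graphs $G$ is $\dist(n,\HH)$.
\end{definition}

The study of $\dist(n,\HH)$ goes back to Axenovich, K\'ezdy and
Martin~\cite{AKM} and to Alon and Stav~\cite{AS}; see~\cite{Msurvey} for
a survey. Alon and Stav found that a random graph is always
asymptotically extremal. That is, for some $p$ and every $\epsilon>0$,
\begin{equation}
   \Prob\left(\dist(G(n,p),\HH)\geq\dist(n,\HH)-\epsilon n^2\right)
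   \rightarrow 1 . \label{eq:pstar}
\end{equation}
Such a value of $p$ is denoted $p^*(\HH)$.

\subsection{Previous results}
Balogh and Martin~\cite{BM} determined the largest distance from $\HH$
at every edge density. Their result is Theorem~\ref{thm:main} below, and
its difficulty lies in the lower bound. Following~\cite{AS}, they take a
member of $\HH$ nearest to the random graph and apply to it a version of
the strong regularity lemma of~\cite{AFKS}. Lov\'asz and
Szegedy~\cite{LS} reproved the Alon--Stav theorem with graph limits.
There, regularity enters through the compactness of the space of
graphons.

Marchant and Thomason~\cite{MT} studied edit distance by way of an
extremal problem for two-colored multigraphs, and showed that the
infimum defining the function $g$ below is attained. Their multigraphs
are essentially our templates, a name we take from~\cite{FOU}. The
container theorems of~\cite{BMS,ST} offer another route to problems of
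this kind. They cover a hereditary property by few templates, each
containing few forbidden graphs; see~\cite{FOU,KL}.

The argument given here needs none of this machinery. Beyond elementary
probability, it quotes only Hoeffding's inequality and Ramsey's theorem.

\subsection{Colored homomorphisms}
It is convenient to regard a color as a set of permitted adjacencies:
$$ \mbox{white}=\{0\},\qquad \mbox{black}=\{1\},\qquad
   \mbox{gray}=\{0,1\} . $$
In this notation, the definitions of~\cite{AS,BM}, which originate with
Bollob\'as and Thomason~\cite{BT}, read as follows.

\begin{definition}
A \textbf{colored regularity graph (CRG)} $K$ on $[m]$ assigns a color
$K(i,j)=K(j,i)$ to all $i,j\in[m]$. The color $K(i,i)$ of the vertex $i$
must be white or black.

A \textbf{colored homomorphism} from a graph $J$ to $K$ is a map
$\varphi:V(J)\rightarrow[m]$ with $J(uv)\in K(\varphi(u),\varphi(v))$
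for all distinct $u,v$. If one exists, we write $J\arrows K$.

The family $\K(\HH)$ consists of the CRGs $K$ such that $H\not\arrows K$
for all $H\in\F(\HH)$.
\end{definition}

Every graph outside $\HH$ has an induced subgraph in $\F(\HH)$. Hence
$K\in\K(\HH)$ if and only if every graph $J$ with $J\arrows K$ lies in
$\HH$.

\subsection{Functions of colored regularity graphs}
For $p\in[0,1]$, give the colors the weights
$$ w_p(\mbox{white})=p,\qquad w_p(\mbox{black})=1-p,\qquad
   w_p(\mbox{gray})=0 . $$
The weight of a color is thus the probability that it forbids the
adjacency of a given pair in $G(n,p)$. For a CRG $K$ on $[m]$, let
$\M_K(p)$ be the matrix with entries $w_p(K(i,j))$, and put
$$ f_K(p)=\frac{1}{m^2}\one^T\M_K(p)\one,\qquad
   g_K(p)=\min\left\{\uu^T\M_K(p)\uu : \uu\geq\zero,\
   \uu^T\one=1\right\} . $$
Taking $\uu=\one/m$ shows that $g_K(p)\leq f_K(p)$.

\section{Results}
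\subsection{The main theorem}
The following is Theorem~11 of~\cite{BM}. We also include the endpoints
$p=0,1$ and the model $G(n,p)$, which cost nothing extra.

\begin{theorem}\label{thm:main}
Let $\HH$ be a hereditary property, and set
$$ f(p)=\inf_{K\in\K(\HH)}f_K(p),\qquad
   g(p)=\inf_{K\in\K(\HH)}g_K(p) . $$
\begin{enumerate}
\item[(i)] The functions $f$ and $g$ are equal, concave and continuous
   on $[0,1]$.
\item[(ii)] Let $p\in[0,1]$ and $\ell=\lfloor p\binom{n}{2}\rfloor$.
   Over graphs $G$ on $n$ vertices,
   $$ \max_{G:\,e(G)=\ell}\dist(G,\HH)=f(p)\binom{n}{2}+o(n^2) . $$
   If $G$ is either $G(n,\ell)$ or $G(n,p)$, then for every $\epsilon>0$
   the probability that
   $\left|\dist(G,\HH)-f(p)\binom{n}{2}\right|\leq\epsilon n^2$ tends
   to $1$.
\item[(iii)] The limit
   $d^*(\HH)=\lim_{n\rightarrow\infty}\dist(n,\HH)/\binom{n}{2}$ exists
   and equals $\max_p f(p)=\max_p g(p)$. The possible values of
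   $p^*(\HH)$ are exactly the points at which $f$ is maximal.
\end{enumerate}
\end{theorem}

\subsection{Templates}
The lower bound passes through colorings that have no vertex colors and
need not survive being blown up. Fix $\HH$ and $p\in[0,1]$.

\begin{definition}
A \textbf{template} $T$ on a set $V$, with $|V|\geq 2$, assigns a color
$T(uv)$ to each pair of distinct vertices. Its \textbf{weight} is the
average of $w_p(T(uv))$ over these pairs. A graph $J$ on $V$
\textbf{fits} $T$ if $J(uv)\in T(uv)$ for every pair. If all graphs that
fit $T$ lie in $\HH$, then $T$ is an \textbf{$\HH$-template}.
\end{definition}

Write
$$ D_n=\E\,\dist(G(n,p),\HH)\Big/\binom{n}{2}\qquad\mbox{and}\qquad
   d=\liminf_{n\rightarrow\infty}D_n . $$
Two lemmas together give $f(p)\leq d$.

\begin{lemma}\label{lem:template}
For every $k\geq 2$, there is an $\HH$-template on $k$ vertices of
weight at most $d$.
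\end{lemma}

\begin{lemma}\label{lem:blowup}
Let $\gamma\in[0,1]$, and suppose that there are arbitrarily large
$\HH$-templates of weight at most $\gamma$. Then, for every $m\geq 2$,
some $K\in\K(\HH)$ satisfies $f_K(p)\leq\gamma+2/m$.
\end{lemma}

\noindent\textbf{Remark:} The contribution of this paper is the proof of
Lemma~\ref{lem:template}, which takes the place of regularity. Its
ingredients have precedents. A union bound over a few enlarged colorings
is the guiding idea of the container method~\cite{BMS,ST}. Letting a
small set of vertices determine the choices on a large set is familiar
from Goldreich, Goldwasser and Ron~\cite{GGR}. Changing one pair at a
time is the standard hybrid argument of counting lemmas. Carenini and
Seth~\cite{CS} recently combined it with a weak regularity argument in
order to estimate edit distances.

Lemma~\ref{lem:blowup} is a weak form of a result of Marchant and
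Thomason~\cite{MT}. We prove it directly, by the classical
supersaturation argument of Erd\H{o}s~\cite{Er} and of Erd\H{o}s and
Simonovits~\cite{ES}. The proofs of the upper bound and of concavity in
Section~\ref{sec:main} follow~\cite{BM}.

\section{Basic tools}
We use these two classical facts.
\begin{itemize}
\item \textbf{Hoeffding's inequality}~\cite{Ho}. If $Z$ is the average
   of $s$ independent $\{0,1\}$-valued random variables and
   $\epsilon>0$, then $\Prob(\E Z-Z\geq\epsilon)\leq e^{-2\epsilon^2s}$.
\item \textbf{Ramsey's theorem}~\cite{Ra}. For every $t$ there is an $R$
   such that every graph on $R$ vertices has a clique or a coclique of
   order $t$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:template}}
\label{sec:template}
Fix $k$. For a vector $\nn=(n_1,\ldots,n_k)$ of positive integers, take
disjoint sets $V_1,\ldots,V_k$ with $|V_i|=n_i$. A \textbf{cross pair}
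has its ends in different sets, and a \textbf{transversal} consists of
one vertex from each set. Call a coloring $T$ of the cross pairs
\textbf{valid} if it induces an $\HH$-template on every transversal.
Valid colorings exist, since any $G'\in\HH$ on $V_1\cup\cdots\cup V_k$
gives one by $T(uv)=\{G'(uv)\}$.

Let $X$ be the random graph on $V_1\cup\cdots\cup V_k$ with edge
probability $p$. There are two ways to charge $T$ for the pairs between
$V_i$ and $V_j$:
\begin{align*}
   a_{ij}(T,X) &= \frac{1}{n_in_j}\left|\left\{(u,v)\in V_i\times V_j :
      X(uv)\notin T(uv)\right\}\right| , \\
   b_{ij}(T) &= \frac{1}{n_in_j}\sum_{(u,v)\in V_i\times V_j}
      w_p(T(uv)) .
\end{align*}
The first counts actual edits. The second is the expectation of the
first when $T$ is fixed in advance. We shall exchange the first charge
for the second, one pair $ij$ at a time. For
$S\subseteq\binom{[k]}{2}$, put
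$$ \cost_S(T,X)=\sum_{ij\in S}b_{ij}(T)+\sum_{ij\notin S}a_{ij}(T,X),
   \qquad
   c_S(\nn)=\E\min_{T\ \mathrm{valid}}\cost_S(T,X) . $$
We prove, by induction on $|S|$, that
\begin{equation}
   c_S(\nn)\leq d\binom{k}{2}\qquad\mbox{for all }\nn . \label{eq:goal}
\end{equation}
This suffices. When $S=\binom{[k]}{2}$ and $\nn=(1,\ldots,1)$, the valid
colorings are the $\HH$-templates on $k$ vertices, and the cost of each
is $\binom{k}{2}$ times its weight.

\subsubsection*{Monotonicity}
We first note that $c_S(\nn)\leq c_S(\nn')$ whenever $\nn\leq\nn'$
coordinatewise. Take $X$ on the larger sets, together with a valid $T$
of least cost for $X$. Restrict both to uniformly random subsets of
sizes $n_1,\ldots,n_k$, chosen independently of each other and of $X$.
The restriction of $T$ is valid, and that of $X$ is again a random graph
with edge probability $p$. All pairs between two given parts are equally
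likely to be kept, so the expected cost does not change. The inequality
follows.

\subsubsection*{The base case}
Let $n\geq n_1+\cdots+n_k$, let $G\sim G(n,p)$, and let $G'\in\HH$ be
nearest to $G$. Independently of $G$, choose disjoint sets
$V_1,\ldots,V_k\subseteq[n]$ of sizes $n_1,\ldots,n_k$ uniformly at
random. Let $X$ be the restriction of $G$ to their union and let
$T(uv)=\{G'(uv)\}$. Then $T$ is valid, and each $a_{ij}(T,X)$ has
expectation $D_n$. Hence
\begin{equation}
   c_\emptyset(\nn)\leq D_n\binom{k}{2} , \label{eq:base}
\end{equation}
and taking the lower limit in $n$ gives (\ref{eq:goal}) for
$S=\emptyset$.

\subsubsection*{The inductive step}
Assume (\ref{eq:goal}) for $S$, and let $S'$ be $S$ with one more pair.
After relabeling, this pair is $\{1,2\}$. Fix $\nn$ and put
$r=n_3+\cdots+n_k$. We work with parts of sizes
$\NN=(N,N,n_3,\ldots,n_k)$, where $N\geq\max\{n_1,n_2\}$ is large.

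Given a valid $T$, define $T^+$ by making the colors between $V_1$ and
$V_2$ as permissive as possible and keeping all other colors. Precisely,
for $u\in V_1$ and $v\in V_2$, let $T^+(uv)$ be the set of
$x\in\{0,1\}$ with the following property:
\begin{quote}
If $J$ is a graph on a transversal containing $u$ and $v$, with
$J(uv)=x$ and $J(e)\in T(e)$ for all its other pairs $e$, then
$J\in\HH$.
\end{quote}
For example, if $k=3$ and $\HH$ is the class of triangle-free graphs,
then $T^+(uv)$ is white when some $z\in V_3$ has both $uz$ and $vz$
nonwhite, and is gray otherwise. In general, we have three facts.
\begin{enumerate}
\item[(a)] $T^+(uv)\supseteq T(uv)$, because $T$ is valid. So $T^+(uv)$
   is a color, and $\cost_S(T^+,X)\leq\cost_S(T,X)$ for every $X$.
\item[(b)] $T^+$ is valid. Indeed, a transversal contains exactly one
   pair $uv$ from $V_1\times V_2$, and $T^+$ agrees with $T$ on its
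   other pairs. A graph that fits $T^+$ on this transversal therefore
   lies in $\HH$, by the definition of $T^+(uv)$.
\item[(c)] $T^+$ is determined by the colors that $T$ gives to the cross
   pairs \emph{outside} $V_1\times V_2$. There are at most $2Nr+r^2$
   such pairs, so the family $\T=\{T^+ : T\mbox{ valid}\}$ has at most
   $3^{2Nr+r^2}$ members.
\end{enumerate}

The family $\T$ does not depend on $X$. Let
$$ \Delta(X)=\max_{Q\in\T}\left(b_{12}(Q)-a_{12}(Q,X)\right) . $$
For each fixed $Q$, the quantity $a_{12}(Q,X)$ is an average of $N^2$
independent indicators and has expectation $b_{12}(Q)$. Also,
$\Delta(X)\leq 1$. By (c), Hoeffding's inequality and the union bound,
every $\epsilon>0$ satisfies
\begin{equation}
   \E\,\Delta(X)\leq\epsilon+3^{2Nr+r^2}e^{-2\epsilon^2N^2} .
   \label{eq:union}
\end{equation}
By (a), for every $X$ and every valid $T$,
$$ \cost_{S'}(T^+,X)=\cost_S(T^+,X)+b_{12}(T^+)-a_{12}(T^+,X)
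   \leq\cost_S(T,X)+\Delta(X) . $$
Choose $T$ to minimize the right-hand side, use (b), and take
expectations. With monotonicity, this gives
\begin{equation}
   c_{S'}(\nn)\leq c_{S'}(\NN)\leq c_S(\NN)+\E\,\Delta(X) .
   \label{eq:step}
\end{equation}
Here $c_S(\NN)\leq d\binom{k}{2}$ by the inductive hypothesis. Since $r$
is fixed, we may let $N\rightarrow\infty$ and then
$\epsilon\rightarrow 0$ in (\ref{eq:union}). This proves (\ref{eq:goal})
for $S'$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:blowup}}
Fix $m\geq 2$. There are finitely many CRGs on $[m]$. So we can choose
$t\geq 2$ such that each of them that is not in $\K(\HH)$ receives a
colored homomorphism from a graph outside $\HH$ with at most $t$
vertices. Let $R$ be given by Ramsey's theorem for this $t$, and put
$\beta=3^{-\binom{m}{2}}/(m+1)$. Take an $\HH$-template $T$ of weight at
most $\gamma$ on a set $V$ of size $k>(mR)^2\beta^{-R^m}$.

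\subsubsection*{A frequent pattern}
For $\x=(x_1,\ldots,x_m)\in V^m$, let $T_\x$ be the template on $[m]$
with $T_\x(ij)=T(x_ix_j)$, where we use gray if $x_i=x_j$. For uniformly
random $\x$, the expected weight of $T_\x$ is at most $\gamma$. By
Markov's inequality, the weight exceeds $\gamma+1/m$ with probability at
most $\gamma/(\gamma+1/m)\leq m/(m+1)$. There are $3^{\binom{m}{2}}$
templates on $[m]$, so one of them, $L$, has weight at most $\gamma+1/m$
and satisfies $\Prob(T_\x=L)\geq\beta$.

\subsubsection*{Blowing it up}
For $0\leq s\leq m$, draw $R$ vertices for each of the first $s$
coordinates and one vertex for each remaining coordinate, all uniformly
and independently. Let $\pi_s$ be the probability that $T_\x=L$ for
every $\x$ formed by picking one of the drawn vertices in each
coordinate. Then $\pi_0\geq\beta$.

For $s\geq 1$, condition on the draws in all coordinates except the
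$s$th. Let $q$ be the probability that a single draw in coordinate $s$
gives $T_\x=L$ for every such $\x$. Then $\pi_{s-1}=\E q$ and
$\pi_s=\E q^R$, so $\pi_s\geq\pi_{s-1}^R$ by convexity. Consequently,
$$ \pi_m\geq\beta^{R^m}>(mR)^2/k . $$
The probability that two of the $mR$ draws coincide is at most
$(mR)^2/k$. Hence there are disjoint $R$-element sets
$U_1,\ldots,U_m\subseteq V$ such that $T(uv)=L(ij)$ whenever $u\in U_i$,
$v\in U_j$ and $i\neq j$.

\subsubsection*{Coloring the vertices}
Fix a graph $F$ that fits $T$. By Ramsey's theorem, each $U_i$ contains
a $t$-element set $W_i$ that is a clique or a coclique of $F$. Let
$K(i,i)$ be black in the first case and white in the second, and let
$K(i,j)=L(ij)$ for $i\neq j$. Then $K(i,j)\subseteq T(uv)$ for all
distinct $u\in W_i$ and $v\in W_j$, including when $i=j$.

Suppose that $J$ has at most $t$ vertices and that $\varphi$ is a
colored homomorphism from $J$ to $K$. Identify each $\varphi^{-1}(i)$
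with a subset of $W_i$. Then $J(uv)\in T(uv)$ for every pair of $J$.
Using $F$ on all other pairs of $V$, we extend $J$ to a graph that fits
$T$. That graph lies in $\HH$, and hence so does its induced subgraph
$J$. By the choice of $t$, it follows that $K\in\K(\HH)$. Finally,
$$ f_K(p)\leq\frac{m+m(m-1)(\gamma+1/m)}{m^2}\leq\gamma+\frac{2}{m} .
   \eqno{\Box} $$

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}
For a graph $G$ on $n\geq 2$ vertices, write
$\delta(G)=\dist(G,\HH)/\binom{n}{2}$ and $\rho(G)=e(G)/\binom{n}{2}$.
There are five steps.
\begin{enumerate}
\item[A.] Bound $\delta(G)$ from above by $g(\rho(G))$.
\item[B.] Combine this with the lemmas to get
   $f(p)=g(p)=\lim_n\E\,\delta(G(n,p))$.
\item[C.] Check concavity and continuity, which completes (i).
\item[D.] Pass from expectations to probabilities, which gives (ii).
\item[E.] Maximize over $p$, which gives (iii).
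\end{enumerate}

\subsubsection*{A: Upper bound.}
Let $K\in\K(\HH)$ have vertex set $[m]$, and let $\uu$ be a probability
vector on $[m]$. Choose $\varphi:V(G)\rightarrow[m]$ at random, with
independent values distributed according to $\uu$. Change the adjacency
of each pair $xy$ for which $G(xy)\notin K(\varphi(x),\varphi(y))$. The
resulting graph has a colored homomorphism to $K$, so it lies in $\HH$.

The color $K(i,j)$ forbids the adjacency of exactly a
$w_{\rho(G)}(K(i,j))$ fraction of the pairs of $G$. Averaging over
$\varphi$ therefore gives
$$ \delta(G)\leq\uu^T\M_K(\rho(G))\uu . $$
The right-hand side is an affine function of $\rho(G)$, and
$\E\,\rho(G(n,p))=p$. Thus
$\E\,\delta(G(n,p))\leq\uu^T\M_K(p)\uu$. Taking infima over $K$ and
$\uu$ in these two inequalities, we obtain
\begin{equation}
   \delta(G)\leq g(\rho(G))\qquad\mbox{and}\qquad D_n\leq g(p) .
   \label{eq:upper}
\end{equation}

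\subsubsection*{B: Lower bound and equality of $f$ and $g$.}
By Lemma~\ref{lem:template}, we may apply Lemma~\ref{lem:blowup} with
$\gamma=d$. So $\K(\HH)$ is nonempty and $f(p)\leq d$. With
(\ref{eq:upper}), this yields
$$ f(p)\leq\liminf_{n\rightarrow\infty}D_n
   \leq\limsup_{n\rightarrow\infty}D_n\leq g(p)\leq f(p) . $$
Hence, for every $p\in[0,1]$,
\begin{equation}
   f(p)=g(p)=\lim_{n\rightarrow\infty}\E\,\delta(G(n,p)) .
   \label{eq:limit}
\end{equation}

\subsubsection*{C: Concavity and continuity.}
Each $f_K$ is nonnegative and affine, with slope in $[-1,1]$. Their
infimum $f$ is therefore concave and satisfies
$|f(p)-f(p')|\leq|p-p'|$. This proves (i).

\subsubsection*{D: Graphs of a given density.}
List the pairs of $[n]$ in uniformly random order, and let $B$ be an
independent binomial variable with parameters $\binom{n}{2}$ and $p$.
The first $B$ pairs form $G_1\sim G(n,p)$, and the first
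$\ell=\lfloor p\binom{n}{2}\rfloor$ pairs form $G_2\sim G(n,\ell)$.
These graphs differ in $|B-\ell|$ pairs, and
$\E|B-\ell|\leq\sqrt{\mathrm{Var}\,B}+1=O(n)$. So
$\E|\delta(G_1)-\delta(G_2)|\rightarrow 0$, and (\ref{eq:limit}) gives
$\E\,\delta(G_2)\rightarrow f(p)$.

Put $\theta_n=f(p)+1/\binom{n}{2}$. By (\ref{eq:upper}) and Step C,
every $n$-vertex graph $G$ with $\ell$ edges has
$\delta(G)\leq\theta_n$. The maximum of $\delta$ over these graphs thus
lies between $\E\,\delta(G_2)$ and $\theta_n$, so it tends to $f(p)$.

Moreover, $\theta_n-\delta(G_2)$ is nonnegative and its expectation
tends to $0$. Therefore $\E|\delta(G_2)-f(p)|\rightarrow 0$, and the
same holds for $G_1$. Markov's inequality completes the proof of (ii).

\subsubsection*{E: The maximum.}
Being continuous, $f$ attains its maximum at some $p_0$. By
(\ref{eq:upper}) and (i),
$$ \E\,\delta(G(n,p_0))\leq\dist(n,\HH)\Big/\binom{n}{2}\leq f(p_0) . $$
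The left-hand side tends to $f(p_0)$ by (\ref{eq:limit}), so $d^*(\HH)$
exists and equals $f(p_0)$. By (ii), a value $p$ satisfies
(\ref{eq:pstar}) for all $\epsilon>0$ if and only if $f(p)=d^*(\HH)$.
This proves (iii), and with it Theorem~\ref{thm:main}. \hfill$\Box$

\section{Conclusions}
\subsection{Observations on the sizes of the parts}
The proof of Lemma~\ref{lem:template} is effective, with bounds that
depend on neither $\HH$ nor $p$. Let $0<\eta\leq 1$ and
$\lambda=\lceil 14k/\eta^2\rceil$. In the inductive step, take
$\nn=(s,\ldots,s)$, $N=\lambda s$ and $\epsilon=\eta/2$. Then
$r\leq\eta^2N/14$, and the right-hand side of (\ref{eq:union}) is at
most $\eta/2+e^{-\eta^2N^2/4}\leq\eta$. By (\ref{eq:step}) and
monotonicity,
$$ c_{S'}(s,\ldots,s)\leq c_S(\lambda s,\ldots,\lambda s)+\eta . $$
Apply this $\binom{k}{2}$ times and finish with (\ref{eq:base}). The
outcome is an $\HH$-template on $k$ vertices of weight at most
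$D_n+\eta$, for every $n\geq k\lambda^{\binom{k}{2}}$.

\subsection{Open questions}
\begin{itemize}
\item Can the bound $k\lambda^{\binom{k}{2}}$ above be replaced by one
   that is exponential in $k$, for fixed $\eta$?
\item Martin~\cite{Msurvey} asks for a theory of edit distance for
   hypergraphs. The count in (c) has a counterpart for $h$-uniform
   hypergraphs: if $h$ parts have size $N$ and the others are bounded,
   then $N^h$ colors are determined by $O(N^{h-1})$ others. What is the
   most useful counterpart of a CRG, and of Lemma~\ref{lem:blowup}?
\end{itemize}

\end{document}
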